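\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newtheorem{theo}[equation]{Theorem}
\newtheorem*{theor}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\title{On cubic quotients of automorphism groups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Bridson and Vogtmann asked when the quotient $Q(n,m)$ of $\Aut(F_n)$ by the $m$-th powers of the Nielsen automorphisms is infinite. We prove that $Q(n,3)$ is finite for every $n$. For $n\neq 4$ it is an extension of the automorphism group of the Burnside group $B(n,3)$ by $\Lambda^3\F_3^n$, and this kernel is detected by a trace. In rank $3$ we show that $Q(3,m)$ is infinite for all $m\geq 4$ not prime to $6$. We also construct an infinite quotient of $\Aut(F_3)$ in which $\Aut(F_2)$ has finite image.

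\section{Introduction}

Let $F_n$ be the free group on $x_1,\dots,x_n$ ($n\geq 2$), and let $\lambda$ be the Nielsen automorphism which maps $x_1$ to $x_2x_1$ and fixes the other generators. Let $Q(n,m)$ be the quotient of $\Aut(F_n)$ by the normal closure of $\lambda^m$. Bridson and Vogtmann ask for which $n$ and $m$ this group is infinite (\cite{BV2}, Question 22).

They showed in \cite{BV1} that a quotient of $Q(n,m)$ contains the free Burnside group $B(n-1,m)$, so that $Q(n,m)$ is infinite when $n\geq 3$ and $m$ is large. Malestein and Putman \cite{MP} found elements of infinite order when $m$ is divisible by a prime power which is large compared with $n$. For $n\geq 3$, neither argument applies to the exponents $3$, $4$ and $6$, at which Burnside groups are finite. To our knowledge, no group $Q(n,3)$ with $n\geq 3$ was known to be finite. Among related results, Bou-Rabee and Hooper \cite{BH} proved that the quotient of $F_2$ by the $m$-th powers of its primitive elements is finite exactly for $m\leq 3$. For surfaces, Humphries \cite{HU} treated cubes of Dehn twists in genus $2$ and $3$, and Coulon, Sisto and Wilton \cite{CSW} treated suitable large powers. The latter paper also discusses possible analogues for free groups.

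We take one ingredient from the work of Cabanes and Marin \cite{CM} on the cubic quotients of the group algebras of braid groups. They regard these quotients as a tower. Relations valid in Coxeter's finite groups $\Gamma_k$, the quotients of the braid groups on $k\leq 5$ strands by the cubes of the generators, are spread to all levels by conjugation. For automorphisms of free groups, the relation $(s_1s_2)^6=1$ of $\Gamma_3$ turns out to be enough to make the whole tower finite. Double cosets and traces with torsion values appear both in their work and in ours.

\subsection{Statement of the main results}

The cube of $\lambda$ acts trivially on $B(n,3)$. We let $Z_n$ be the kernel of the resulting morphism $Q(n,3)\to\Aut(B(n,3))$. The first result gathers Theorems \ref{theofinite} and \ref{theokernel} and Proposition \ref{proponto}.

\begin{theor} Let $n\geq 2$.
\begin{enumerate}
\item The group $Q(n,3)$ is finite, and it maps onto $\Aut(B(n,3))$.
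\item For $n\neq 4$ we have $Z_n\simeq\Lambda^3\F_3^n$, and
$$|Q(n,3)|=|\GL_n(\F_3)|\cdot 3^{\,n\binom n2+(n+1)\binom n3}.$$
\item The group $Z_4$ has order $3^4$ or $3^5$.
\end{enumerate}
\end{theor}

For $n\geq3$, let $\zeta$ be the automorphism which conjugates $x_1,x_2,x_3$ by the commutator $((x_1,x_2),x_3)$ and fixes the other generators. Assion \cite{AS} obtained finite symplectic and unitary groups by adding one relation to those of $\Gamma_k$. Here one more relation gives $\Aut(B(n,3))$ (see Corollary \ref{corout}).

\begin{theor}
\begin{enumerate}
\item For $n\geq 3$, the kernel of $\Aut(F_n)\to\Aut(B(n,3))$ is normally generated by $\lambda^3$ and $\zeta$, but not by $\lambda^3$ alone.
\item For $n\geq 2$, the kernel of $\Out(F_n)\to\Out(B(n,3))$ is normally generated by $\lambda^3$ if and only if $n\not\equiv 1 \pmod 3$.
\end{enumerate}
\end{theor}

Finally we show that finiteness already fails at the next exponent (see Theorems \ref{theofour}, \ref{theorank3} and \ref{theoq12}).

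\begin{theor}
\begin{enumerate}
\item A subgroup of finite index of $Q(3,4)$ maps onto $\Z$.
\item The group $Q(3,m)$ is infinite for every $m\geq 4$ divisible by $2$ or by $3$.
\item There is an infinite quotient of $\Aut(F_3)$ in which $\Aut(F_2)$ has finite image.
\end{enumerate}
\end{theor}

Question 12 of \cite{BV2} asks whether a morphism defined on $\Aut(F_n)$ must have finite image as soon as its restriction to $\Aut(F_{n-1})$ does. Part (3) gives a negative answer for $n=3$.

\subsection{Open problems}

We have not been able to decide the following points.
\begin{enumerate}
\item Is the order of $Z_4$ equal to $3^4$ or to $3^5$?
\item Are $Q(n,4)$ and $Q(n,6)$ finite for $n\geq 4$?
\item Is $Q(3,5)$ infinite? This is asked in \cite{BV2}, and our methods do not reach it.
\item What is the answer to Question 12 of \cite{BV2} for $n\geq 4$?
\end{enumerate}

\subsection{Notations}

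In a group $G$ we write $(a,b)=aba^{-1}b^{-1}$, and $\ad(a)$ for the map $b\mapsto aba^{-1}$. The lower central series is $(\gamma_kG)$, and $G^3$ is the subgroup generated by all cubes.

We write $F=F_n$ and fix a basis $X$ of $F$. For $x\in X$, we let $F_x$ be the subgroup generated by $X\setminus\{x\}$, and $e_x:F\to\Z/3\Z$ the exponent sum in $x$. The automorphism which maps $x$ to $w$ and fixes the rest of the basis is written $[x\mapsto w]$. Automorphisms are composed as maps. An automorphism of the subgroup generated by part of a basis is extended by the identity on the rest of that basis.

The normal closure of $\lambda^m$ is $N_m$. It contains the $m$-th powers of $[x\mapsto xy]$ and $[x\mapsto yx]$, taken in any basis. We set $N=N_3$, $Q_n=Q(n,3)$, $Q_1=\Aut(F_1)$ and $B=F/F^3=B(n,3)$. The image of $F_x$ in $B$ is $B_x\simeq B(n-1,3)$, and $A_x$ is the normal closure of $x$ in $B$.

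The Fox derivatives $\partial_x$ satisfy $\partial_x(uv)=\partial_x(u)+u\,\partial_x(v)$.

\section{Groups}

\subsection{The Burnside groups of exponent 3}

We rely on a classical result \cite{LW}.

\begin{theo}[Levi, van der Waerden]\label{theolw}
The group $B$ is nilpotent of class at most $3$. For $k\leq 3$, iterated commutators induce an isomorphism $\Lambda^k\F_3^n\simeq\gamma_kB/\gamma_{k+1}B$.
\end{theo}

The next lemma is essentially Burnside's argument for the finiteness of $B$. The point is that it only uses cubes of primitive elements.

\begin{lemma}\label{lemburn} Let $x\in X$ and $r=n-1$.
\begin{enumerate}
\item[(i)] The group $F^3$ is generated by the cubes of the primitive elements.
\item[(ii)] We have $B=A_x\rtimes B_x$. The group $A_x$ is an $\F_3$-vector space of dimension $1+r+\binom r2$, annihilated by $1+h+h^2$ for all $h\in B_x$. It is generated by $x$ and the $hxh^{-1}$ with $h$ primitive in $F_x$.
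\item[(iii)] The centralizer of $x$ in $B_x$ is $\gamma_3B_x$. For $\eps=\pm1$, the elements of $B$ with $e_x=\eps$ form the double coset $B_xx^\eps B_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be the quotient of $F$ by the cubes of the primitive elements. By induction on $n$, the image $G_x$ of $F_x$ has exponent $3$. Let $h\in G_x$ and $a_k=h^kxh^{-k}$. Since $xh$ and $xh^{-1}$ are images of primitive elements, we have $a_0a_1a_2=1=a_0a_2a_1$. Hence $a_1$ commutes with $a_2$, and so $a_0$ commutes with $a_1$. The $G_x$-conjugates of $x$ therefore generate an abelian normal subgroup $A$, with $G=AG_x$. The element $1+h+h^2$ annihilates $x$. Replacing $h$ by its conjugates, we see that it annihilates $A$. Thus $(ah)^3=1$ for all $a\in A$, and $G=B$. This proves (i).

The dimension in (ii) comes from Theorem \ref{theolw}, which also shows that $A_x$ is spanned by $x$, the $(y,x)$ and the $(y,(z,x))$, for distinct $y,z\in X\setminus\{x\}$. These are combinations of $x$ and of its conjugates by the primitive elements $y$, $z$ and $yz$. This proves (ii).

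The first part of (iii) follows from Theorem \ref{theolw}. Using the retraction $B\to B_x$, we get $B_x\cap x^\eps B_xx^{-\eps}=\gamma_3B_x$. The double coset therefore has $|B_x|\,3^{r+\binom r2}=|B|/3$ elements, which gives the second part.
\end{proof}

\subsection{Relations in $Q_n$}

\begin{lemma}\label{lemrel}
\begin{enumerate}
\item[(i)] The group $N$ contains $\ad(F^3)$, and all $[x\mapsto uxv]$ with $u,v\in F_x^3$.
\item[(ii)] Let $a,b$ be distinct elements of a basis. The automorphism which conjugates $a$ and $b$ by $(a,b)$, and fixes the rest of that basis, belongs to $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w$ is primitive in $F_x$, then $[x\mapsto wx]$ and $[x\mapsto xw]$ are conjugate to $\lambda$. Also $\ad(x)$ is the product of the commuting automorphisms $[y\mapsto xy]$ and $[y\mapsto yx^{-1}]$, for $y\in X\setminus\{x\}$. So (i) follows from Lemma \ref{lemburn} (i).

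For (ii), let $s_1=[b\mapsto ba]$ and $s_2=[a\mapsto ab^{-1}]$. Both $s_1s_2s_1$ and $s_2s_1s_2$ map $a$ to $b^{-1}$ and $b$ to $bab^{-1}$. The square of this automorphism is inversion of $a$ and $b$ followed by conjugation of both by $ba$. Its fourth power $(s_1s_2)^6$ is therefore conjugation of $a$ and $b$ by $(b,a)$. In $Q_n$ the elements $s_1,s_2$ satisfy the defining relations of Coxeter's group $\Gamma_3\simeq Q_8\rtimes C_3$, in which $(s_1s_2)^3$ is the central involution (see \cite{COX} and \cite{CM}, \S 2.2).
\end{proof}

\section{Primitive elements}

Let $\Omega$ be the set of $N$-orbits of primitive elements of $F$. We write $[p]$ for the orbit of $p$. The group $Q_n$ acts transitively on $\Omega$, and there is a natural map $\Omega\to B$. For $x\in X$ and $\eps=\pm1$ we put
$$\Omega_x^\eps=\{[ux^\eps v]\ :\ u,v\in F_x\}.$$
By Lemma \ref{lemrel} (i), $[ux^\eps v]$ only depends on the images of $u$ and $v$ in $B_x$. In particular $\Omega_x^\eps$ is finite.

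\begin{lemma}\label{leminn} The set $\Omega_x^\eps$ is stable under inner automorphisms.
\end{lemma}
\begin{proof}
The $w\in F$ such that $\ad(w)$ fixes $[x]$ form a subgroup. It contains $x$ and $F^3$. By Lemma \ref{lemrel} (ii) it contains $(h,x)$, hence $hxh^{-1}$, for every $h$ primitive in $F_x$. By Lemma \ref{lemburn} (ii) it thus contains the normal closure of $x$. By transitivity, the normal closure of any primitive element $p$ fixes $[p]$.

Now let $p=ux^\eps v$. Together with $X\setminus\{x\}$ it forms a basis. So every $w\in F$ can be written $gw'$, with $g\in F_x$ and $w'$ in the normal closure of $p$. Then $[wpw^{-1}]=[gpg^{-1}]\in\Omega_x^\eps$.
\end{proof}

\begin{lemma}\label{lemoverlap} If $[p]\in\Omega_x^\eps$ and $e_y(p)=\eta\neq 0$ for some $y\in X$, then $[p]\in\Omega_y^\eta$.
\end{lemma}
\begin{proof}
We may assume that $y\neq x$ and $p=ux^\eps v$. Then $p$ is conjugate to $x^\eps vu$. By Lemma \ref{lemburn} (iii) applied to $B_x$, the element $vu$ equals $gy^\eta g'$ in $B_x$, where $g$ and $g'$ involve neither $x$ nor $y$. Hence $[x^\eps vu]=[x^\eps gy^\eta g']\in\Omega_y^\eta$, and Lemma \ref{leminn} concludes.
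\end{proof}

\begin{prop}\label{propomega} The set $\Omega$ is the union of the $\Omega_x^\eps$. In particular it is finite.
\end{prop}
\begin{proof}
Let $\Omega'$ be this union. It is stable under the automorphisms which permute or invert elements of $X$. By Nielsen's theorem it is enough to show that $\nu\Omega'\subset\Omega'$ for $\nu=[y\mapsto yx]$.

The automorphism $\nu$ preserves $\Omega_z^\eps$ for every $z\neq x$. By Lemma \ref{lemoverlap}, it remains to treat $[p]\in\Omega_x^\eps$ with $e_z(p)=0$ for all $z\neq x$. We have $\nu=\mu_1\sigma\mu_2$, where $\mu_1=[x\mapsto yx]$, $\mu_2=[x\mapsto xy]$, and $\sigma$ maps $x$ to $y^{-1}$ and $y$ to $x$. The set $\Omega_x^\eps$ is stable under $\mu_1$ and $\mu_2$. Therefore $\sigma\mu_2[p]\in\Omega'$. Since $e_x(\sigma\mu_2(p))=\eps$, Lemma \ref{lemoverlap} gives $\sigma\mu_2[p]\in\Omega_x^\eps$. Hence $\nu[p]\in\Omega_x^\eps$.
\end{proof}

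\section{The stabilizer of a generator}\label{secstab}

We fix $x\in X$ and put $Y=X\setminus\{x\}$, $H=F_x$ and $r=n-1$. For $y\in Y$, let $H_y$ be the subgroup generated by $Y\setminus\{y\}$, and let $\ell_y=[y\mapsto xy]$.

The stabilizer of $x$ in $\Aut(F)$ is generated by the inversions and Nielsen automorphisms of $X$ which fix $x$ (see \cite{WA}). It is thus generated by $\Aut(H)$ and the $\ell_y$. Its image $P$ in $Q_n$ is the stabilizer of $[x]\in\Omega$.

\subsection{An abelian subgroup}

For $h\in H$ we put $\delta_h=[x\mapsto hxh^{-1}]$. Then $q^h=\delta_hq\delta_h^{-1}$ defines a right action of $H$ on $Q_n$. It factors through $B_x$ by Lemma \ref{lemrel} (i). For $g\in H_y$ one checks that
\begin{equation}\label{eqlr}
\ell_y^{\,g}=[y\mapsto gxg^{-1}y],\qquad \ell_y^{\,yg}=[y\mapsto ygxg^{-1}].
\end{equation}
Let $M\subset Q_n$ be the subgroup generated by all the $\ell_y^{\,h}$, for $y\in Y$ and $h\in H$.

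\begin{lemma}\label{lemtriple} Let $t\in H_y\cup yH_y$ and $h\in H$. In $Q_n$, the elements $\ell_y^{\,h}$, $\ell_y^{\,th}$ and $\ell_y^{\,t^2h}$ commute, and their product is $1$.
\end{lemma}
\begin{proof}
We may assume that $h=1$. For $t\in H_y$ the claim follows from \eqref{eqlr} and Lemmas \ref{lemburn} (ii) and \ref{lemrel} (i).

Let $t\in yH_y$. In the basis obtained by replacing $y$ with $t$, we have $\ell_y=[t\mapsto xt]$. So we can compute in the free group on $x$ and $t$, where $\delta_t=\ad(t)$. There $\ell_y^{\,t^k}=\ad(t^k(xt)^{-k})\,\ell_y$. By Lemma \ref{lemrel} (ii), inner automorphisms of this group commute modulo $N$. Hence $\ell_y^{\,t^k}=\ad(x)^{-k}\ell_y$ in $Q_n$. The elements $\ad(x)$ and $\ell_y$ commute and have trivial cubes, and the claim follows.
\end{proof}

\begin{prop}\label{propabelian} The group $M$ is a finite elementary abelian $3$-group.
\end{prop}
\begin{proof}
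The generators of $M$ have trivial cubes, and there are finitely many of them. So it is enough to prove that $\ell_z$ commutes with $\ell_y^{\,h}$ for all $y,z\in Y$ and $h\in H$.

Let $M_y$ be the subgroup generated by the elements \eqref{eqlr}. It consists of the $[y\mapsto ayb]$ with $a,b$ in the normal closure of $x$ in $F_y$. By Lemmas \ref{lemburn} (ii) and \ref{lemrel} (i) it is abelian. If $z\neq y$, then $\ell_z$ fixes $y$, preserves $F_y$, and acts trivially on $A_x$. So $\ell_z$ centralizes $M_y$ in all cases.

Lemma \ref{lemtriple} with $t=yg$ shows that $\ell_y^{\,g^{-1}y^{-1}}\in M_y$ for all $g\in H_y$. Since $M_y$ is stable under $H_y$, Lemma \ref{lemburn} (iii) gives $\ell_y^{\,h}\in M_y$ whenever $e_y(h)=-1$. For such $h$, the elements $\ell_z$ and $\ell_y^{\,h}$ commute. They also commute if $e_z(h)=1$, because then $\ell_z^{\,h^{-1}}\in M_z$ commutes with $\ell_y$.

Suppose finally that $e_y(h)\neq-1$ and $e_z(h)\neq 1$. Take $t=y$ if $z=y$, and $t=yz^{\pm1}$ otherwise. With the right choice of sign, one of $th$, $t^2h$ has $e_y=-1$ and the other has $e_z=1$. Then $\ell_z$ commutes with $\ell_y^{\,th}$ and $\ell_y^{\,t^2h}$, hence with $\ell_y^{\,h}$ by Lemma \ref{lemtriple}.
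\end{proof}

\subsection{Finiteness}

Thus $M$ is a right $\F_3H$-module. Let $\mathcal D$ be the space of maps $d:H\to\F_3H$ such that $d(uv)=d(u)+u\,d(v)$. It is a free right $\F_3H$-module with basis $(\partial_y)_{y\in Y}$. The group $\Aut(H)$ acts on it by $\alpha\cdot d=\alpha\circ d\circ\alpha^{-1}$. Let $\Psi:\mathcal D\to M$ be the surjective module morphism with $\Psi(\partial_y)=\ell_y$.

\begin{lemma}\label{lemequiv} For $\alpha\in\Aut(H)$ and $d\in\mathcal D$ we have $\alpha\Psi(d)\alpha^{-1}=\Psi(\alpha\cdot d)$.
\end{lemma}
\begin{proof}
We have $\alpha\delta_h\alpha^{-1}=\delta_{\alpha(h)}$ and $\alpha\cdot(dh)=(\alpha\cdot d)\,\alpha(h)$. So we may assume that $d$ is a Fox derivative and that $\alpha$ is one of Nielsen's generators. Permutations are clear.

The inversion of $y$ maps $\partial_y$ to $-\partial_y\,y$, and it conjugates $\ell_y$ to $[y\mapsto yx^{-1}]=(\ell_y^{\,y})^{-1}$. The automorphism $[z\mapsto yz]$ maps $\partial_z$ to $\partial_z\,y^{-1}$ and $\partial_y$ to $\partial_y-\partial_z\,y^{-1}$. It conjugates $\ell_z$ to $\ell_z^{\,y^{-1}}$ and $\ell_y$ to $\ell_y(\ell_z^{\,y^{-1}})^{-1}$. In both cases the remaining derivatives, and the corresponding generators of $M$, are fixed.
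\end{proof}

In particular $\Aut(H)$ normalizes $M$. Writing $\iota:Q_{n-1}\to Q_n$ for the natural morphism, we get
\begin{equation}\label{eqP}
P\subset M\cdot\iota(Q_{n-1}).
\end{equation}

\begin{theo}\label{theofinite} The group $Q(n,3)$ is finite for every $n$.
\end{theo}
\begin{proof}
By Proposition \ref{propomega}, $P$ has finite index in $Q_n$. By \eqref{eqP}, Proposition \ref{propabelian} and induction on $n$, it is finite.
\end{proof}

\section{The action on the Burnside group}

\subsection{The module $M$}

We keep the notations of Section \ref{secstab}. Let $\mm$ be the augmentation ideal of $\F_3H$ and $V=\mm/\mm^2=\F_3^{\,Y}$, so that $\mm^k/\mm^{k+1}=V^{\otimes k}$. Since $H$ acts on $M$ through a finite $3$-group, $M\mm^k=0$ for large $k$.

Put $M^{(k)}=M\mm^k/M\mm^{k+1}$. The map $\Psi$ induces a $\GL(V)$-equivariant surjection $V^*\otimes V^{\otimes k}\to M^{(k)}$, and we write $\langle\phi|v_1\cdots v_k\rangle$ for the image of $\phi\otimes v_1\otimes\dots\otimes v_k$. The sum of the $M^{(k)}$ is a right module over the tensor algebra of $V$. It is annihilated by the cubes $vvv$, because $(h-1)^3=h^3-1$.

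Lemma \ref{lemtriple} gives $\Psi(\partial_y(t-1)^2)=0$ for all $t\in Y$. By equivariance,
\begin{equation}\label{eqdeg2}
\langle\phi|vv\rangle=0\qquad\text{for all }\phi\in V^*,\ v\in V.
\end{equation}

\begin{lemma}\label{lemD} Let $\theta\in V^*$ and $p,q\in V$. Let $D$ be the derivation of the tensor algebra given by $Du=\theta(u)(pq-qp)$ for $u\in V$. There is a linear map $M^{(k)}\to M^{(k+1)}$ such that
$$\langle\phi|w\rangle\mapsto\langle\phi|Dw\rangle-\langle\theta|(\phi(q)p-\phi(p)q)w\rangle.$$
\end{lemma}
\begin{proof}
By linearity we may assume that $p,q\in Y$ are distinct and that $\theta$ is dual to some $y\in Y$. There is an $\alpha\in\Aut(H)$ which fixes $Y\setminus\{y\}$ and satisfies $\alpha(y)\equiv y\,(p,q)$ modulo $\gamma_3H$. Indeed we take $[y\mapsto y\,(p,q)]$ if $y\neq p,q$, and a conjugation of $y$ otherwise. On the graded algebra of $\F_3H$, the map $\alpha-1$ induces $D$. If $d\in\mathcal D\mm^k$, then
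$$d((p,q))\equiv(p-1)d(q)-(q-1)d(p)\quad\text{and}\quad d(\gamma_3H)\equiv 0\pmod{\mm^{k+2}}.$$
So the formula of the statement is the map induced by $d\mapsto\alpha\cdot d-d$. It passes to $M$ by Lemma \ref{lemequiv}.
\end{proof}

For $y,z\in Y$ we put $b_{y,z}=\Psi\big(\partial_z\,(y-1)(z-1)^2\big)$.

\begin{prop}\label{propM}
\begin{enumerate}
\item[(i)] We have $M\cap Z_n=M\mm^3$, and this module is generated by the $b_{y,z}$.
\item[(ii)] We have $\dim M^{(3)}\leq\binom r2$.
\item[(iii)] If $r\neq 3$ then $M\mm^4=0$. If $r=3$ then $\dim M\mm^4\leq 1$.
\end{enumerate}
\end{prop}
\begin{proof}
The element $\Psi(d)$ acts on $B$ by fixing $A_x$ and mapping each $y\in Y$ to $(d(y)\cdot x)\,y$, where $\F_3H$ acts on $A_x$ by conjugation. So the image of $M$ in $\Aut(B)$ is $A_x^{\,r}$, of dimension $r+r^2+r\binom r2$. The submodule $M\mm^3$ acts trivially since $\gamma_4B=1$. By \eqref{eqdeg2}, the dimension of $M/M\mm^3$ is at most $r+r^2+r\binom r2$. Hence $M\cap Z_n=M\mm^3$. If $r=1$ then $M\mm^2=0$, so we now assume that $r\geq 2$.

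We apply Lemma \ref{lemD} to \eqref{eqdeg2}. Since the symbols are alternating in their first two letters, we obtain
\begin{equation}\label{eqdeg3}
\theta(v)\,\langle\phi|2pqv+vpq-vqp\rangle=\langle\theta|(\phi(q)p-\phi(p)q)vv\rangle .
\end{equation}
Given $p\neq0$, choose $q$ and $\phi$ with $\phi(q)=1$ and $\phi(p)=0$. Then \eqref{eqdeg3} reads $\langle\theta|pvv\rangle=\theta(v)\beta(p,v)$, where $\beta(p,v)$ is linear in $v$ and does not depend on $\theta$. Taking $\theta(v)=1$, we see that $\beta$ is also linear in $p$, and that $\beta(v,v)=0$. We claim that
\begin{equation}\label{eqbeta}
\langle\phi|abc\rangle=\phi(a)\beta(b,c)-\phi(b)\beta(a,c)-\phi(c)\beta(a,b).
\end{equation}
Let $E(\phi;a,b,c)$ be the difference of the two sides. It vanishes for $a=b$ and for $b=c$, so it is alternating in $a,b,c$. The right-hand side of \eqref{eqbeta} satisfies \eqref{eqdeg3}, as both sides of \eqref{eqdeg3} then equal $\theta(v)(\phi(q)\beta(p,v)-\phi(p)\beta(q,v))$. Hence $E$ satisfies \eqref{eqdeg3} too, which means that $4\,\theta(v)E(\phi;p,q,v)=0$. So $E=0$.

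Thus $M^{(3)}$ is spanned by the $\beta(y,z)$ with $y,z\in Y$. These are the classes of the $b_{y,z}$. This proves (ii) and completes (i).

The space $M^{(4)}$ is spanned by the $\omega(a,b,c)=\beta(a,b)\,c$. For $\theta(v)=1$ we have $\omega(p,v,v)=\langle\theta|pvvv\rangle=0$, so $\omega$ is alternating. This settles the case $r=2$.

Assume that $r\geq 4$, and let $a,p,q,v$ be distinct elements of $Y$. We apply Lemma \ref{lemD}, with $\theta=v^*$, to the relation $\langle q^*|avv\rangle=0$. Using \eqref{eqbeta} we find
$$0=\langle q^*|apqv-aqpv+avpq-avqp\rangle-\langle v^*|pavv\rangle=-\omega(a,p,v)-\omega(a,p,v).$$
Hence $M^{(4)}=0$.

Finally, if $r=3$, then $M^{(4)}$ is spanned by $\omega(a,b,v)$ for any basis $a,b,v$ of $V$. We have $\omega(a,b,v)\,v=-\langle v^*|abvvv\rangle=0$. Hence $M^{(5)}=0$.
\end{proof}

\subsection{Image and kernel}

\begin{prop}\label{proponto} The morphism $Q_n\to\Aut(B)$ is onto.
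\end{prop}
\begin{proof}
Let $\alpha\in\Aut(B)$. By Lemma \ref{lemburn} (iii), $\alpha(x)$ is the image of a primitive element, so we may assume that $\alpha(x)=x$. By induction on $n$ we may further assume that $\alpha$ acts trivially on $B/A_x$. Then $\alpha$ lies in the image $A_x^{\,r}$ of $M$.
\end{proof}

\begin{lemma}\label{leminj} The map $\Omega\to B$ is injective. In particular $Z_n\subset P$.
\end{lemma}
\begin{proof}
By Proposition \ref{propomega} and Lemma \ref{lemoverlap}, two elements with the same image lie in the same $\Omega_x^\eps$, for some $x\in X$. After applying an automorphism we may assume that they are $[x]$ and $[uxv]$, with $u,v\in F_x$. By Lemma \ref{lemburn} (iii) we have $v=u^{-1}\in\gamma_3B_x$. It is therefore enough to prove that $[x\mapsto cxc^{-1}]$ fixes $[x]$, for $c=((a,b),t)$ with $a,b,t$ distinct in $X\setminus\{x\}$. For $n\leq 3$ there is nothing to prove.

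For $n\geq 4$, we use the constructions of Section \ref{secstab} with $a$ as the distinguished generator. By \eqref{eqlr}, the automorphism $[x\mapsto cxc^{-1}]$ belongs to the corresponding group $M$. It acts trivially on $B$. By Proposition \ref{propM} (i), it is a product of conjugates of the $b_{y,z}$ by automorphisms which only move $a$, and hence fix $x$. Now $b_{y,z}$ is the image of an element of the group $Z_3$ attached to $\{a,y,z\}$. It fixes $[x]$: this is clear if $x\notin\{y,z\}$, and follows from the case $n=3$ otherwise.
\end{proof}

\begin{prop}\label{propupper} The group $Z_n$ is a $3$-group. Its order is at most $3^{\binom n3}$ for $n\neq 4$, and at most $3^5$ for $n=4$. For $n\geq 3$ it is normally generated by the image of $Z_3$.
\end{prop}
\begin{proof}
By Lemma \ref{leminj} and \eqref{eqP}, an element of $Z_n$ has the form $\mu\,\iota(\alpha)$ with $\mu\in M$ and $\alpha\in Q_{n-1}$. Its action on $B/A_x$ shows that $\alpha\in Z_{n-1}$, and then $\mu\in M\cap Z_n$. So $Z_n=M\mm^3\cdot\iota(Z_{n-1})$.

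By induction, $Z_n$ is a $3$-group, and it is the product of the images of the groups $M\mm^3$ attached to the pairs $(F_k,x_k)$, for $3\leq k\leq n$. By Proposition \ref{propM}, the $k$-th factor has order at most $3^{\binom{k-1}2}$, with a possible additional factor $3$ for $k=4$. If $n\geq 5$ this additional factor disappears. Indeed, the group $M\mm^4$ attached to $(F_4,x_4)$ maps into the one attached to $(F_n,x_4)$, which is zero. The bounds follow from $\sum_k\binom{k-1}2=\binom n3$. The last assertion follows from Proposition \ref{propM} (i).
\end{proof}

\section{A trace}

We now show that the bound is attained. For this we use a trace of Jacobian matrices, in the spirit of \cite{BGLM} and \cite{MO}, but with values in a relative quotient $J/[J,T]$.

\subsection{Definition}

Let $T$ be the quotient of $\F_3F$ by the fourth power of the augmentation ideal and by all the elements $(w-1)^3=w^3-1$. Put $\bar x=x-1$ for $x\in X$, and let $T_1$ be the span of the $\bar x$. Then $T$ is the free algebra on the $\bar x$, modulo the terms of degree at least $4$ and the cubes $v^3$ for $v\in T_1$. Let $J$ be the ideal spanned by the terms of degree $3$ and the squares $v^2$ for $v\in T_1$. It satisfies $J^2=0$. It contains all the $(w-1)^2$, and it is stable under $\Aut(F)$.

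For $\alpha\in\Aut(F)$, let $\Jac(\alpha)$ be the matrix $(\partial_y\alpha(x))_{x,y\in X}$, with entries taken in $T$. The chain rule is $\Jac(\alpha\beta)=\alpha(\Jac\beta)\Jac(\alpha)$.

Let $K$ be the kernel of $\Aut(F)\to\Aut(B)$, so that $Z_n=K/N$. It acts trivially on $T$. Since $\partial_y(w^3)=(w-1)^2\partial_yw$, we have $\Jac(\alpha)\equiv1$ modulo $J$ for $\alpha\in K$. We put
$$s(\alpha)=\tr(\Jac(\alpha)-1)\in J/[J,T],$$
where $[J,T]$ is the span of the $[j,t]=jt-tj$ with $j\in J$ and $t\in T$.

\begin{lemma} The map $s$ induces an $\Aut(F)$-equivariant morphism $Z_n\to J/[J,T]$.
\end{lemma}
\begin{proof}
It is a morphism on $K$ because $J^2=0$. For $\gamma\in\Aut(F)$ and $\alpha\in K$, the chain rule gives
$$\Jac(\gamma\alpha\gamma^{-1})=\Jac(\gamma)^{-1}\,\gamma(\Jac\alpha)\,\Jac(\gamma).$$
Hence $s(\gamma\alpha\gamma^{-1})=\gamma(s(\alpha))$. The matrix $\Jac([x\mapsto xy^3])-1$ has zero diagonal, so $s$ vanishes on $N$.
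\end{proof}

\subsection{Values}

Let $a,b,t$ be distinct elements of $X$ and $c=((a,b),t)$. We omit the bars in monomials, so that
$$c-1=abt-bat-tab+tba\quad\text{in } T.$$

\begin{lemma}\label{lemvalues}
\begin{enumerate}
\item[(i)] The morphism $\gamma_3B\to J/[J,T]$ given by $w\mapsto w-1$ is injective.
\item[(ii)] Let $X'$ be a subset of $X$ containing $a,b,t$. The automorphism which conjugates the elements of $X'$ by $c$, and fixes the others, has trace $(|X'|-1)(c-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define a linear form $\Theta$ on the free algebra by
$$\Theta(bta)=\Theta(tba)=1,\qquad\Theta(tab)=\Theta(atb)=2,$$
all other monomials being mapped to $0$. The sum of these values is $0$, so $\Theta$ vanishes on the cubes $v^3$. The part of $[J,T]$ which is linear in each of $a,b,t$ is spanned by
$$u_1=[ab+ba,t],\qquad u_2=[bt+tb,a],\qquad u_3=[ta+at,b].$$
On these $\Theta$ takes the values $-2-1$, $1+1-2$ and $2+2-1$, which are all zero in $\F_3$. So $\Theta$ is defined on $J/[J,T]$. We have $\Theta(c-1)=-1$, while $\Theta$ vanishes on the elements attached to the other triples. By Theorem \ref{theolw} this proves (i).

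For $y\in X'$ we have $\partial_y(cyc^{-1})=c-\bar y\,\partial_yc$ in $T$. The sum of the $\bar y\,\partial_yc$ is obtained from $c-1$ by moving the last letter of each monomial to the front. It equals
$$tab-tba-bta+atb=(c-1)+u_1-u_2.$$
This proves (ii).
\end{proof}

\begin{theo}\label{theokernel} For $n\neq 4$, the trace $s$ identifies $Z_n$ with $\gamma_3B\simeq\Lambda^3\F_3^n$. The group $Z_4$ has order $3^4$ or $3^5$.\end{theo}
\begin{proof}
By Lemma \ref{lemvalues} (ii) with $|X'|=3$, the group $s(Z_n)$ contains the image of $\gamma_3B$. By Lemma \ref{lemvalues} (i) this image has order $3^{\binom n3}$. We conclude by Proposition \ref{propupper}.
\end{proof}

The formula for $|Q(n,3)|$ follows, since $|\Aut(B)|=|\GL_n(\F_3)|\cdot|\gamma_2B|^n$.

\begin{coro}\label{corout} For $n\geq3$, the group $Z_n$ is nontrivial and is normally generated by $\zeta$. For $n\geq 2$, the kernel of $\Out(F)\to\Out(B)$ is the image of $N$ if and only if $n\not\equiv1\pmod 3$.
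\end{coro}
\begin{proof}
The group $Z_3$ has order $3$ and $s(\zeta)\neq0$. So the first assertion follows from Proposition \ref{propupper}.

The second assertion amounts to deciding when $Z_n$ consists of inner automorphisms. We have $Z_2=1$. For $n\geq3$, the center of $B$ is $\gamma_3B$, and $s(\ad(c))=(n-1)(c-1)$ by Lemma \ref{lemvalues}. If $n\not\equiv 1$, these elements generate $Z_n$ by Theorem \ref{theokernel}. If $n\equiv1$, they all lie in the kernel of $s$, which is a proper subgroup of $Z_n$.
\end{proof}

\section{Rank three}

In this section $F$ has basis $x,y,z$. We use linear representations of subgroups of finite index, of the kind described in \cite{BV2}, \S 2.2 and studied in \cite{GL}.

\subsection{Representations}

Let $R$ be a ring without zero divisors, and let $\chi:F\to R^\times$ be a morphism with finite image. Let $C$ be the free left $R$-module on $dx,dy,dz$, and extend $d$ to $F$ by $d(uv)=du+\chi(u)dv$. Let $E_\chi$ be the kernel of the linear form $dw\mapsto\chi(w)-1$. The stabilizer of $\chi$ has finite index in $\Aut(F)$. It acts linearly on $C$ and on $E_\chi$ by $dw\mapsto d\alpha(w)$.

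\begin{lemma}\label{lemunip} Assume that $\chi(w)^m=1$ for all $w\in F$. Then $N_m$ stabilizes $\chi$. Each conjugate of $\lambda^m$ acts on $E_\chi$ either trivially, or as a unipotent map congruent to $1$ modulo $m$. In the second case it fixes a vector $dw$, with $w$ primitive and $\chi(w)=1$.
\end{lemma}
\begin{proof}
In a suitable basis such a conjugate is $[u\mapsto uw^m]$. It adds to $du$ the vector $\chi(u)\sum_{k<m}\chi(w)^k\,dw$. This vector is $0$ if $\chi(w)\neq1$, and it is $m\chi(u)\,dw$ otherwise.
\end{proof}

\subsection{Exponent 4}

Let $R$ be the ring of Hurwitz quaternions, $\tr$ the reduced trace, and $\mathfrak p=(1+i)R$ the ideal of elements of even norm. Let $\chi$ map $x,y,z$ to $i,j,1$. Since $(i-1)(j-1)^{-1}\in R$, the module $E_\chi$ is free on $dz$ and $e=dx-(i-1)(j-1)^{-1}dy$. Let $G$ be the group of automorphisms of $E_\chi$ congruent to $1$ modulo $4$.

We construct a morphism $G\to\Z$ by counting signed crossings with a family of hyperplanes of hyperbolic $5$-space. This idea goes back to Millson \cite{MI}.

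\begin{theo}\label{theofour} A subgroup of finite index of $Q(3,4)$ maps onto $\Z$.
\end{theo}
\begin{proof}
We call a vector $\xi=ue+v\,dz$ \emph{special} if $u\in\mathfrak p$ and $v\notin\mathfrak p$. Let $w$ be primitive with $\chi(w)=1$. Its exponent sums in $x$ and $y$ are even, so its exponent sum in $z$ is odd. As the image of $\chi$ is congruent to $1$ modulo $\mathfrak p$, the vector $dw$ is special.

Let $\mathcal F$ be the set of hermitian forms
$$f(\xi)=a|u|^2+\tr(uq\bar v)+b|v|^2$$
with $a\in4\Z$, $b\in1+4\Z$, $q\in1+4R$ and $|q|^2-ab=1$. A change of basis multiplies $|q|^2-ab$ by the reduced norm of its matrix, which is $1$ for the elements of $G$. So $G$ permutes $\mathcal F$, and it also permutes the special vectors. Since $\tr(\mathfrak p)\subset 2\Z$, the integer $f(\xi)$ is odd when $\xi$ is special.

Let $\xi$ and $\xi'$ be special. Only finitely many $f\in\mathcal F$ satisfy $f(\xi)f(\xi')<0$. Indeed, there are none if the two vectors are proportional. Otherwise, the coefficients $a',b'\in\Z$ and $q'\in R$ of $f$ in the basis $\xi,\xi'$ are bounded, because $a'b'<0$ and $|q'|^2-a'b'$ does not depend on $f$. We can thus define
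$$\Phi(\xi,\xi')=\sum_{f\in\mathcal F}\big(\sgn f(\xi')-\sgn f(\xi)\big).$$
This function is $G$-invariant, and $\Phi(\xi,\xi')+\Phi(\xi',\xi'')=\Phi(\xi,\xi'')$. Hence $\varphi(g)=\Phi(\xi,g\xi)$ does not depend on the special vector $\xi$, and defines a morphism $\varphi:G\to\Z$. It vanishes on every element which fixes a special vector.

The preimage of $G$ has finite index in $\Aut(F)$. By Lemma \ref{lemunip} it contains $N_4$, and $\varphi$ vanishes on the image of $N_4$. It remains to find an element on which $\varphi$ is nonzero.

Let $g$ be the image of $[z\mapsto z(x^2y^2)^4]$. It fixes $e$ and maps $dz$ to $dz+\tau e$, with $\tau=4(1+i)$. So $g\in G$, and
$$f(g^k\,dz)=32a\,k^2+\tr(\tau q)\,k+b .$$
If $a=0$ then $|q|=1$, hence $q=1$ and $\tr(\tau q)=8$. So this polynomial in $k$ is never constant, and $\langle g\rangle$ acts freely on $\mathcal F$. In the sum $\Phi(dz,g\,dz)$, the terms belonging to one orbit telescope to the difference between the signs of the polynomial at $+\infty$ and at $-\infty$. This difference is $0$ if $a\neq0$, and $2$ if $a=0$. Since there are forms with $a=0$, we get $\varphi(g)>0$.
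\end{proof}

\subsection{Other exponents}

Let $R$ be $\Z$ or $\Z[\rho]$, where $\rho=e^{2\pi i/3}$. Let $U(m)\subset\SL_2(R)$ be the subgroup generated by the unipotent matrices congruent to $1$ modulo $m$. It is normal in $\GL_2(R)$. Since $R$ is principal, it is the normal closure in $\SL_2(R)$ of the upper unitriangular matrices with entry in $mR$.

For $R=\Z$, the quotient of $\PSL_2(\Z)$ by the image of $U(m)$ is the triangle group of type $(2,3,m)$. It is finite exactly for $m\leq5$. The next lemma is known from the theory of locally toroidal polytopes (\cite{MS}, Chapter 11), and we recall its proof.

\begin{lemma}\label{lembianchi} For $m\geq5$, the group $\SL_2(\Z[\rho])/U(m)$ is infinite.
\end{lemma}
\begin{proof}
In the upper half-space over the complex $\xi$-plane, let $r_0$ be the reflection in the unit sphere. Let $r_1$, $r_2$, $r_3$ be the reflections in the vertical planes over the lines $\arg\xi=\pi/6$, $\arg\xi=-\pi/6$ and $\mathrm{Re}\,\xi=1/2$. They generate a Coxeter group $W$, in which $r_0r_1$ and $r_0r_2$ have order $2$ and the other products $r_kr_l$ have order $3$.

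Put $r'=r_1r_2r_1$. Then $r_3r'$ is $\xi\mapsto\xi+1$, $r_0r'$ is $\xi\mapsto-1/\xi$, and $r_1r_2$ is a rotation of order $3$. So the rotation subgroup of $W$ is $\PSL_2(\Z[\rho])$, and the image of $U(m)$ lies in the normal closure of $(r_3r')^m$.

Let $\eta=e^{2\pi i/m}$. Consider the hermitian form on a basis $f_0,\dots,f_3$ given by $\langle f_k,f_k\rangle=2$ and
$$\langle f_0,f_1\rangle=\langle f_0,f_2\rangle=0,\quad\langle f_0,f_3\rangle=\langle f_1,f_2\rangle=\langle f_2,f_3\rangle=-1,\quad\langle f_3,f_1\rangle=-\eta.$$
The unitary reflections of order $2$ with roots $f_k$ define a representation of $W$. It kills $(r_3r')^m$, because $r'$ has root $f_1+f_2$ and $|\langle f_3,f_1+f_2\rangle|=2\cos(\pi/m)$. The determinant of the form is $1-4\cos(2\pi/m)<0$. So the form is nondegenerate and indefinite, and the representation is irreducible since the diagram is connected. An invariant hermitian form is then unique up to a scalar. Hence none is definite, and the image of $W$ is infinite.
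\end{proof}

Let $\chi$ map $x$ and $y$ to $1$, and $z$ to $-1$ (if $R=\Z$) or to $\rho$ (if $R=\Z[\rho]$). Then $E_\chi$ is free on $dx,dy$. The automorphisms $[y\mapsto yz^kxz^{-k}]$ and $[x\mapsto xz^kyz^{-k}]$ act as elementary matrices with entry $\chi(z)^k$. As $R$ is euclidean, the image of the stabilizer of $\chi$ contains $\SL_2(R)$.

\begin{theo}\label{theorank3} If $m\geq4$ is divisible by $2$ or by $3$, then $Q(3,m)$ is infinite.
\end{theo}
\begin{proof}
For $m=4$ this follows from Theorem \ref{theofour}. Otherwise $m\geq6$, and we take $R=\Z$ if $m$ is even, $R=\Z[\rho]$ if it is odd. By Lemma \ref{lemunip}, $N_m$ stabilizes $\chi$ and is mapped into $U(m)$. In both cases $U(m)$ has infinite index in $\SL_2(R)$.
\end{proof}

\begin{theo}\label{theoq12} There is a normal subgroup $L$ of infinite index in $\Aut(F_3)$ such that $\Aut(F_2)$ has finite image in $\Aut(F_3)/L$.
\end{theo}
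\begin{proof}
Let $R=\Z[\rho]$, and let $\chi$ run over the morphisms from $F$ onto $\langle\rho\rangle$. Each $E_\chi$ is free of rank $2$, and we write $U_\chi$ for the subgroup $U(5)$ of $\GL(E_\chi)$. The kernel $A$ of $\Aut(F)\to\GL_3(\F_3)$ acts on all the $E_\chi$. Let $L$ be the kernel of
$$A\to\prod_\chi\GL(E_\chi)/U_\chi .$$
Since $\Aut(F)$ permutes the pairs $(E_\chi,U_\chi)$, the subgroup $L$ is normal in $\Aut(F)$. It has infinite index by Lemma \ref{lembianchi}.

Let $F_2=\langle x,y\rangle$. We must show that $A\cap\Aut(F_2)$ has finite image in each factor. If $\chi$ is trivial on $F_2$, this group acts through $\GL_2(\Z)$ in the basis $dx,dy$. The image of $\GL_2(\Z)$ modulo $U_\chi$ is finite, because the triangle group of type $(2,3,5)$ is finite. If $\chi$ is nontrivial on $F_2$, the group preserves $E_\chi\cap(R\,dx+R\,dy)$, which is a direct summand of rank $1$. So it acts by triangular matrices. Their image modulo $U_\chi$ is finite, because $R^\times$ and $R/5R$ are finite.
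\end{proof}

\end{document}
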